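\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\env}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\aco}{\mathrm{aco}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\wbar}{\overline{W}}

\begin{document}
\title{Separable Banach spaces of every countable Baire order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every countable ordinal $\alpha$ we construct a separable Banach space whose
iterated weak* sequential closure in the bidual stops after exactly $\alpha$
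steps. This solves a problem of Argyros, Godefroy and Rosenthal.
\end{abstract}

\maketitle


\section{Introduction}

A Banach space\footnote[1]{All spaces are real, and operators are bounded and
linear.} is weak* dense in its bidual, but in general only a part of the bidual
can be reached by sequences. Iterating the passage to sequential limits gives
a transfinite scale of subspaces, studied by R. D. McWilliams \cite{McW} and by
S. A. Argyros, G. Godefroy and H. P. Rosenthal \cite{AGR}.
\begin{defn} \label{d1}
Let $X$ be a Banach space. Set $X^{**}_0=X$ and, for an ordinal $\beta\geq 1$,
let $X^{**}_\beta$ be the set of all weak* limits in $X^{**}$ of sequences from
$\bigcup_{\gamma<\beta}X^{**}_\gamma$. These are the \emph{intrinsic Baire
classes} of $X$. The \emph{Baire order} $\ord(X)$ is the least $\beta$ with
$X^{**}_\beta=X^{**}_{\beta+1}$.
\end{defn}
The order never exceeds $\omega_1$, and it is $0$ exactly for the weakly
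sequentially complete spaces. Two classical theorems give two more values.
By the theorem of E. Odell and H. P. Rosenthal \cite{OR}, a separable space not
containing $\ell_1$ satisfies $X^{**}_1=X^{**}$, so its order is at most $1$.
By Lebesgue's theorem on the Baire hierarchy of functions, $C[0,1]$ has order
$\omega_1$. We are concerned with the following question from \cite{AGR}.
\begin{problem} \label{pr1}
Is every countable ordinal the Baire order of a separable Banach space?
\end{problem}
The closest earlier work is that of A. Pelczar-Barwacz, Z. Silber and
T. Wawrzycki \cite{PSW}. To a space $E$ with a basis they associate a separable
space $X$ with $X^{**}_{1+\beta}\cong X\oplus E^{**}_\beta$ for all $\beta$.
The hierarchy is thus shifted by one step, and in this way they obtain all
finite orders and the order $\omega$. As far as we know, no countable order
greater than $\omega$ has been realized. Our first result answers Problem
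\ref{pr1} in full.
\begin{thm} \label{t2}
For every countable ordinal $\alpha$ there is a separable Banach space $X$
with $\ord(X)=\alpha$ and such that $X^{**}_{\omega_1}$ is separable.
\end{thm}
The spaces $\ell_2$ and James' space settle the cases $\alpha=0$ and $\alpha=1$.
The other cases follow by taking $E=\rr$ in the next theorem, which shifts the
hierarchy of an arbitrary separable space by an arbitrary countable ordinal
$\alpha\geq 2$. We call $x^{**}\in X^{**}$ a \textit{Baire-2 functional} if it is
a function of Baire class at most $2$ on $(B_{X^*},w^*)$.
\begin{thm} \label{t3}
Let $E\neq\{0\}$ be a separable Banach space and let $2\leq\alpha<\omega_1$.
There are a separable Banach space $X$ and an isomorphic embedding
$\iota:E^{**}\to X^{**}$ with the following properties.
\begin{enumerate}
\item[(i)] The norm closure $H$ of $\bigcup_{\gamma<\alpha}X^{**}_\gamma$ is
separable.
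\item[(ii)] For every $\beta\leq\omega_1$ we have
$X^{**}_{\alpha+\beta}=H\oplus\iota(E^{**}_\beta)$.
\item[(iii)] Every element of $X^{**}_\alpha$ is a Baire-2 functional.
\end{enumerate}
In particular, $\ord(X)=\alpha+\ord(E)$ and $X^{**}_\alpha/H$ is isomorphic to $E$.
\end{thm}
The last assertion is a transfinite analogue of the theorem of
J. Lindenstrauss \cite{Li} that every separable space is of the form $X^{**}/X$.
At finite levels, and for $E$ with a basis, such an analogue is in \cite{PSW}.

M. Talagrand \cite{Ta} found a Baire-2 functional which satisfies the
barycentric formula and lies in no intrinsic class. Part (iii) shows that a
Baire-2 functional can also enter the hierarchy at any prescribed countable
level $\alpha\geq 2$. All these levels can occur in one space.
\begin{thm} \label{t4}
There is a separable Banach space $U$ such that for every
$2\leq\alpha<\omega_1$ the set
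$U^{**}_\alpha\setminus\bigcup_{\gamma<\alpha}U^{**}_\gamma$ contains a Baire-2
functional.
\end{thm}

Our approach has a parallel in the work of P. Dodos \cite{Do} on operators whose dual
has non-separable range. There a question about the bidual is converted into one
about infinite subsets of a countable set. The answer is a tree-indexed sequence
whose weak* behaviour depends only on the position of the indices: as for the
basis of James tree, chains converge to distinct points of the bidual and
antichains are weakly null. Dodos extracts this sequence by a gap theorem, which
applies because diagonal selection is possible in the absence of $\ell_1$.

We work in the opposite direction, and so we do not need the
gap theorem itself. We prescribe a tree-indexed family of functions of an
infinite set $M\subseteq\nn$ in which the immediate successors of a node
converge to that node, while every diagonal sequence diverges at some $M$. The
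model is the sequential spaces of Arhangel'ski\u{\i} and Franklin \cite{AF}.
The main point is that the pattern survives the passage to linear combinations
(Lemma \ref{l12}), and the interpolation method of \cite{DFJP} then yields the
space. For Theorem \ref{t4} we place uncountably many of these families along
the branches of a second tree, which follows the James tree pattern.

Preliminaries are collected in \S 2. Theorems \ref{t3} and \ref{t4} are proved
in \S 3 and \S 4, and \S 5 contains some remarks.


\section{Background material}

We write $\nn=\{0,1,2,\dots\}$. Intervals such as $[0,N]$ and $(N,\infty)$ with
integer endpoints are intervals of $\nn$. The closed unit ball of $X$ is $B_X$,
the absolutely convex hull of $A$ is $\aco(A)$, and $\one_A$ is the indicator of
$A$. For functions $f$ and $g$ we put $(f\otimes g)(a,b)=f(a)g(b)$.

\subsection{Intrinsic Baire classes}

The following remarks are immediate from Definition \ref{d1}. The classes are
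linear subspaces and increase with $\beta$. If two consecutive classes agree,
then all later classes agree with them. For $\beta\geq 1$ the class
$X^{**}_\beta$ contains the norm closure of $\bigcup_{\gamma<\beta}X^{**}_\gamma$.
The class $X^{**}_{\omega_1}$ is weak* sequentially closed, hence norm closed.
The second adjoint of an operator maps each class into the class with the same
index.

\subsection{Borel functions}

Let $L$ be a compact metrizable space. Integration embeds the bounded Borel
functions on $L$ isometrically into $C(L)^{**}$, and we write $\|\cdot\|_\infty$
for the norm of $C(L)^{**}$. By dominated convergence, a uniformly bounded
sequence of Borel functions is weak* convergent if and only if it is pointwise
convergent, and the two limits agree. The value of an arbitrary
$y\in C(L)^{**}$ at a point of $L$ means its value at the corresponding Dirac
measure.

\subsection{Interpolation}

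We recall the construction of W. J. Davis, T. Figiel, W. B. Johnson and
A. Pe{\l}czy\'{n}ski \cite{DFJP}. Let $W\subseteq B_{C(L)}$ be non-empty and
absolutely convex, and let $\wbar$ be its weak* closure in $C(L)^{**}$. For
$n\geq 1$ let $\|\cdot\|_n$ be the Minkowski functional of
$2^nW+2^{-n}B_{C(L)}$. This is an equivalent norm on $C(L)$, with dual norm
\[ \|\mu\|^*_n=2^n\sup_{w\in W}|\mu(w)|+2^{-n}\|\mu\|. \]
Its bidual norm, also denoted by $\|\cdot\|_n$, has unit ball
$2^n\wbar+2^{-n}B_{C(L)^{**}}$. Put
\[ \|y\|=\Big(\sum_{n\geq 1}\|y\|_n^2\Big)^{1/2}, \qquad
Y=\{y\in C(L)^{**}:\|y\|<\infty\}, \qquad X=Y\cap C(L). \]
We call $(X,\|\cdot\|)$ the \textit{interpolation space of $W$}. It is the
diagonal of the $\ell_2$ sum $S$ of the spaces $(C(L),\|\cdot\|_n)$, so it is a
separable Banach space. Note that $\wbar\subseteq B_Y$ and that
\begin{equation} \label{e1}
\|y\|_\infty\leq 3\|y\| \quad\text{and}\quad \|y\|_n\leq 2^n\|y\|_\infty.
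\end{equation}
Also, every $x\in X$ is a uniform limit of elements of $\spn(W)$, since its
distance from $\spn(W)$ is at most $2^{-n}\|x\|$ for all $n$.

The next lemma is well known; we include its short proof.
\begin{lem} \label{l5}
If $J:X\to C(L)$ is the inclusion, then $J^{**}$ is an isometry of $X^{**}$
onto $Y$.
\end{lem}
\begin{proof}
Let $\Delta:X\to S$ be the diagonal embedding. Then $\Delta^{**}$ is an isometry
and $\Delta^{**}x^{**}=(J^{**}x^{**},J^{**}x^{**},\dots)$. So $J^{**}$ is an
isometry into $Y$.

Let $y\in Y$. We must check that $(y,y,\dots)\in S^{**}$ annihilates
$\ker\Delta^*$. Let $(\mu_n)\in\ker\Delta^*$ have norm at most $1$, and put
$\nu_m=\sum_{n\leq m}\mu_n$. We have $\|\mu_n\|\leq 2^n$ and
$\sup_W|\mu_n|\leq 2^{-n}$, and $\sum_n\mu_n(w)=0$ for $w\in W$. Hence
$\|\nu_m\|\leq 2^{m+1}$ and $\sup_W|\nu_m|\leq 2^{-m}$, which gives
$\|\nu_m\|_m^*\leq 3$. Therefore $|y(\nu_m)|\leq 3\|y\|_m\to 0$, that is,
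$\sum_n y(\mu_n)=0$.
\end{proof}
\textit{From now on we identify $X^{**}$ with $Y$.} Since $J^{**}$ is one-to-one
and weak* continuous, it is a weak* homeomorphism on balls. Thus a sequence of
Borel functions in $Y$ is weak* convergent in $X^{**}$ if and only if it is
$\|\cdot\|$-bounded and pointwise convergent. The description of the unit balls
of the norms $\|\cdot\|_n$ gives the following.
\begin{fact} \label{f6}
Let $W'\subseteq B_{C(L')}$ be a second set as above. Let
$A:C(L)^{**}\to C(L')^{**}$ be a weak* continuous linear contraction with
$A(W)\subseteq\overline{W'}$. Then $\|Ay\|_n\leq\|y\|_n$ for all $y$ and $n$.
\end{fact}
Finally, we need a theorem of J. Saint Raymond \cite{SR} (see also
\cite[\S 24]{Ke}): if $\theta:\Omega\to\Omega'$ is a continuous surjection of
compact metrizable spaces, $g:\Omega'\to\rr$, and $g\circ\theta$ is of Baire
class at most $2$, then so is $g$.
\begin{lem} \label{l7}
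If $y\in Y$ is a bounded function of Baire class at most $2$ on $L$, then $y$ is
a Baire-2 functional.
\end{lem}
\begin{proof}
The map $\Delta^*:B_{S^*}\to B_{X^*}$ is a weak* continuous surjection, and
$y\circ\Delta^*$ sends $(\mu_n)$ to $\sum_n\int y\,d\mu_n$. This series converges
uniformly on $B_{S^*}$ by the Cauchy--Schwarz inequality. Each term is of Baire
class at most $2$ by dominated convergence, and hence so is the sum. Now apply
Saint Raymond's theorem.
\end{proof}


\section{Proof of Theorem \ref{t3}}

Fix $E$ and $\alpha$ as in the theorem, and write $\env=E^{**}_{\omega_1}$.
Choose a sequence $(e_k)$ in $B_E$ whose absolutely convex hull is dense in
$B_E$. Choose also a sequence $(\xi_i)$ listing all ordinals below $\alpha$,
with repetitions allowed, such that $\xi_0=0$ and $\xi_1=1$. For
$1\leq\eta\leq\alpha$ and $n\geq 1$ put
\[ \eta[n]=\max\{\xi_i: i\leq n \text{ and } \xi_i<\eta\}. \]
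This operation has two properties that we shall use.
\begin{enumerate}
\item[(P1)] We have $\eta[n]<\eta$, and $\eta[n]=0$ if and only if $\eta=1$.
\item[(P2)] For every $\gamma<\alpha$ there is $n_\gamma\geq 1$ such that
$\eta[n]\geq\gamma$ whenever $\gamma<\eta\leq\alpha$ and $n\geq n_\gamma$.
\end{enumerate}

We define recursively a family $\tree$ of non-empty finite subsets of $\nn$ and
a rank $\rho$ on $\tree$. Every singleton belongs to $\tree$ and has rank
$\alpha$. If $t\in\tree$, $\rho(t)>0$ and $n>\max t$, then $t\cup\{n\}\in\tree$
and $\rho(t\cup\{n\})=\rho(t)[n]$. Nodes of rank $0$ are called \textit{leaves}.

Let $K=2^\nn$ be the compact space of all subsets of $\nn$, and let $u$ be the
indicator of the family of infinite sets. The \textit{gaps} of a finite set
$t=\{n_0<\dots<n_l\}$ are the intervals $(n_{i-1},n_i]$ for $1\leq i\leq l$.
Let
\[ V_t=\{M\in K: M \text{ meets every gap of } t\}. \]
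This set is clopen, and $V_t=K$ if $t$ is a singleton. For $t\in\tree$ let
$\zeta_t$ be the indicator of
\[ \begin{cases}
V_t & \text{if } \rho(t)=0,\\
\{M\in V_t: M\not\subseteq[0,\max t]\} & \text{if } \rho(t)=1,\\
\{M\in V_t: M \text{ is infinite}\} & \text{if } \rho(t)\geq 2.
\end{cases} \]
Thus $\zeta_t(M)=\one_{V_t}(M)$ for all infinite $M$, and $\zeta_{\{k\}}=u$
for all $k$.
\begin{lem} \label{l8}
The following hold.
\begin{enumerate}
\item[(i)] The set $\tree\cup\{\varnothing\}$ is closed in $K$.
\item[(ii)] If $\rho(t)\geq 1$, then $\zeta_{t\cup\{n\}}\to\zeta_t$ pointwise as
$n\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $M$ be in the closure of $\tree$. All non-empty finite initial segments
of $M$ belong to $\tree$, and their ranks strictly decrease. So $M$ is finite
and lies in $\tree\cup\{\varnothing\}$.

(ii) An infinite set $M$ meets $(\max t,n]$ for all large $n$, and then
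$\zeta_{t\cup\{n\}}(M)=\zeta_t(M)$. Let $M$ be finite and let $n>\max(M\cup t)$.
If $\rho(t)=1$, then $t\cup\{n\}$ is a leaf, and $M$ meets $(\max t,n]$ exactly
when $M\not\subseteq[0,\max t]$. If $\rho(t)\geq 2$, then
$\rho(t\cup\{n\})\geq 1$ by (P1), and both functions vanish at $M$.
\end{proof}

Let $L=K\times B_{E^*}$, where $B_{E^*}$ has the weak* topology. We regard
elements of $E^{**}$ as functions on $B_{E^*}$. For a function $y$ on $L$ we
write $y(M)$ for the function $y(M,\cdot)$; it will always be an element of
$E^{**}$. Put
\[ z_t=\zeta_t\otimes e_{\min t} \quad (t\in\tree), \qquad
W=\aco\{z_t: t \text{ is a leaf}\}\subseteq B_{C(L)}. \]
\textit{The space $X$ is the interpolation space of $W$}, and $Y=X^{**}$ is as
in \S 2.3.

Define $b:C(L)^*\to E^*$ by $(b\mu)(e)=\int u\otimes e\,d\mu$, and let
$\iota=b^*:E^{**}\to C(L)^{**}$. The value of $\iota g$ at $(M,e^*)$ is
$u(M)g(e^*)$, so $\iota$ is an isometry for $\|\cdot\|_\infty$. By induction on
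the class of $g$, for $g\in\env$ the element $\iota g$ is the Borel function
$u\otimes g$. In particular $\iota e_k=z_{\{k\}}$.
\begin{lem} \label{l9}
The following hold.
\begin{enumerate}
\item[(i)] For every $t\in\tree$ we have $z_t\in\wbar\cap X^{**}_{\rho(t)}$.
\item[(ii)] The map $\iota$ is an isomorphic embedding of $E^{**}$ into $Y$, and
$\iota(E^{**}_\beta)\subseteq X^{**}_{\alpha+\beta}$ for every
$\beta\leq\omega_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from Lemma \ref{l8}(ii) by induction on $\rho(t)$, because
$\wbar\subseteq B_Y$.

By (i) we have $\iota e_k\in\wbar$ for all $k$. Weak* continuity and Goldstine's
theorem give $\iota(B_{E^{**}})\subseteq\wbar$. Together with (\ref{e1}), this
shows that $\iota$ is an isomorphic embedding into $Y$. Every $e\in E$ can be
written as $e=\sum_k\lambda_ke_k$ with $\sum_k|\lambda_k|<\infty$. The functions
$\sum_{k<n}\lambda_kz_{\{k,n\}}$ belong to $X^{**}_{\alpha[n]}$, are bounded in
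$Y$, and converge pointwise to $\iota e$. Hence $\iota(E)\subseteq X^{**}_\alpha$.
As $\iota$ preserves weak* convergence of sequences, (ii) follows by induction
on $\beta$.
\end{proof}

Lemma \ref{l9} provides elements of the Baire classes. Our remaining task is to
show that there are essentially no others, and that none of them appears too
early. Let
\[ Z=\overline{\spn}^{\,\|\cdot\|_\infty}
\big(\{z_t:t\in\tree\}\cup\iota(\env)\big), \qquad
H=\overline{\spn}^{\,\|\cdot\|}\{z_t: t\in\tree,\ |t|\geq 2\}. \]
The space $Z$ consists of bounded Borel functions on $L$, and
$X\subseteq Y\cap Z$. For $y\in Z$ and finite $m\subseteq\nn$ put
\[ \hat{y}(m)=\lim_{N\to\infty}y\big(m\cup(N,\infty)\big) \qquad\text{and}\qquad
Ry=\hat{y}(\varnothing). \]
The limit exists in the norm of $\env$, since it does for the generators of $Z$:
\begin{equation} \label{e2}
\hat{z}_t(m)=\one_{V_t}(m)\,e_{\min t} \quad\text{and}\quad
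\widehat{\iota g}(m)=g.
\end{equation}
The maps $y\mapsto\hat{y}(m)$ are linear contractions for $\|\cdot\|_\infty$.
By (\ref{e2}), $R$ vanishes on $H$ and $R\iota g=g$ for $g\in\env$. If
$|t|\geq 2$ and $\{p\}\in V_t$, then $\min t<p$. So (\ref{e2}) also gives
\begin{equation} \label{e3}
\hat{y}(\{p\})-Ry\in\spn\{e_k:k<p\} \qquad (y\in Z,\ p\in\nn).
\end{equation}

Next we introduce truncations. For $N\in\nn$ define a Borel map $\pi_N:K\to K$ by
\[ \pi_N(M)=\begin{cases}
M & \text{if } M\subseteq[0,N],\\
(M\cap[0,N])\cup\{N+1\} & \text{if } M \text{ is finite and }
M\not\subseteq[0,N],\\
(M\cap[0,N])\cup(N,\infty) & \text{if } M \text{ is infinite}.
\end{cases} \]
Clearly $u\circ\pi_N=u$.
\begin{lem} \label{l10}
Let $t\in\tree$ and $s=t\cap[0,N]$. Then $\zeta_t\circ\pi_N=\zeta_s$ if
$s\neq\varnothing$, and $\zeta_t\circ\pi_N=u$ if $s=\varnothing$.
\end{lem}
\begin{proof}
Suppose that $s=t$. The value $\zeta_t(M)$ depends only on $M\cap[0,\max t]$, on
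whether $M\subseteq[0,\max t]$, and on whether $M$ is infinite. The map $\pi_N$
preserves these data.

Suppose that $s\neq t$, and let $n=\min(t\setminus s)$; so $n>N$. If $M$ is
infinite, then $\pi_N(M)$ meets every gap of $t$ which is not a gap of $s$, and
the required equality holds at $M$. Let $M$ be finite, so that
$\pi_N(M)\subseteq[0,n]$. We distinguish three cases.
\medskip

\noindent\textsc{Case 1:} $s=\varnothing$. Either $\zeta_t=u$, or $t$ has a gap
contained in $(n,\infty)$. In both cases $\zeta_t(\pi_N(M))=0=u(M)$.
\medskip

\noindent\textsc{Case 2:} $s\neq\varnothing$ \textit{and} $\rho(s)=1$. Then
$t=s\cup\{n\}$ is a leaf. The set $\pi_N(M)$ meets $(\max s,n]$ exactly when
$M\not\subseteq[0,\max s]$. Hence $\zeta_t(\pi_N(M))=\zeta_s(M)$.
\medskip

\noindent\textsc{Case 3:} $s\neq\varnothing$ \textit{and} $\rho(s)\geq 2$. Either
$t=s\cup\{n\}$, which has positive rank by (P1), or $t$ has a gap contained in
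$(n,\infty)$. In both cases $\zeta_t$ vanishes on the subsets of $[0,n]$. Hence
$\zeta_t(\pi_N(M))=0=\zeta_s(M)$.
\end{proof}
Let $Q_N:C(L)^{**}\to C(L)^{**}$ be the adjoint of the operator which sends a
measure to its image under $\pi_N\times\mathrm{id}$. It is a weak* continuous
contraction, and $(Q_Ny)(M)=y(\pi_N(M))$ for Borel $y$. Thus $Q_N$ fixes every
element of $\iota(\env)$, and by Lemma \ref{l10},
\begin{equation} \label{e4}
Q_Nz_t=z_{t\cap[0,N]} \ \text{ if } \min t\leq N, \qquad
Q_Nz_t=\iota e_{\min t} \ \text{ if } \min t>N.
\end{equation}
Let $F_N$ be the finite-dimensional space
$\spn\{z_t: t\in\tree,\ |t|\geq 2,\ t\subseteq[0,N]\}$.
\begin{lem} \label{l11}
The following hold.
\begin{enumerate}
\item[(i)] If $y\in Z$, then $Q_Ny\in F_N+\iota(\env)$ and
$\|y-Q_Ny\|_\infty\to 0$.
\item[(ii)] If $y\in Y\cap Z$, then $y-\iota Ry\in H$. Consequently,
$Y\cap Z=H\oplus\iota(\env)$.
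\end{enumerate}
\end{lem}
\begin{proof}
(i) Both assertions hold for the generators of $Z$ by (\ref{e4}). They extend to
$Z$ because the $Q_N$ are contractions and $F_N+\iota(\env)$ is closed.

(ii) By (\ref{e4}) and Lemma \ref{l9} we have $Q_N(W)\subseteq\wbar$. So Fact
\ref{f6} and (\ref{e1}) give
\[ \|y-Q_Ny\|_n\leq\min\big\{2\|y\|_n,\ 2^n\|y-Q_Ny\|_\infty\big\}. \]
By (i) and dominated convergence, $Q_Ny\to y$ in the norm of $Y$. Also
$Q_Ny-\iota RQ_Ny\in F_N\subseteq H$ by (i). The operator $\iota R$ is bounded
on $Y\cap Z$, so $y-\iota Ry\in H$. The sum is direct since $R$ vanishes on $H$
and $R\iota$ is the identity on $\env$.
\end{proof}

We come to the central step. Roughly, it says that the value of a weak* limit at
a finite set $m$ is determined by the values of the approximating sequence at
sets with just one more element.
\begin{lem} \label{l12}
Let $(y_j)$ be a sequence in $Y\cap Z$ which is weak* convergent in $X^{**}$ to
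$y$. Then the following hold.
\begin{enumerate}
\item[(i)] We have $y\in Y\cap Z$.
\item[(ii)] Let $m\subseteq\nn$ be finite and $\ee>0$. For every sufficiently
large $p$ there is an infinite set $I\subseteq\nn$ such that
\[ \limsup_{j\in I}
\big|\langle\hat{y}_j(m\cup\{p\})-\hat{y}(m),e^*\rangle\big|\leq\ee
\qquad\text{for all } e^*\in B_{E^*}. \]
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $\|y_j\|\leq 1$ for all $j$. The limit $y$ is a Borel
function, and $y_j(M)\to y(M)$ weak* in $E^{**}$ for every $M\in K$. Fix a finite
set $m$ and $\delta>0$.
\begin{claim} \label{c13}
There are integers $N<q_0<q_1<\cdots$ with $m\subseteq[0,N]$, integers
$j_0<j_1<\cdots$, and functions
\[ f_i=\sum_{t\in S_i}a_i(t)z_t+u\otimes g_i, \]
where $a_i(t)\in\rr$, $g_i\in E^{**}$, and $S_i\subseteq\tree$ consists of subsets
of $[0,N]\cup(q_i,q_{i+1}]$, such that $\|y_{j_i}(M)-f_i(M)\|\leq 3\delta$ for
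all $i$ and all $M\in K$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c13}]
Fix $n$ with $2^{-n}\leq\delta$. For each $j$, Lemma \ref{l11}(i) gives $N_j$
with $\|y_j-Q_{N_j}y_j\|_\infty\leq\delta$. Since $\|y_j\|_n\leq 1$, there is
$w_j\in\wbar$ with $\|y_j-2^nw_j\|_\infty\leq\delta$. By (\ref{e4}), the operator
$Q_{N_j}$ maps $W$, and hence $\wbar$, into the weak* compact set
\[ \aco\{z_t:t\in\tree,\ t\subseteq[0,N_j]\}+\iota(B_{E^{**}}). \]
So there are $g'_j\in E^{**}$ and a finitely supported $c_j:\tree\to\rr$ such that
\[ \sum_t|c_j(t)|\leq 2^n \quad\text{and}\quad
\Big\|y_j-\sum_tc_j(t)z_t-\iota g'_j\Big\|_\infty\leq 2\delta. \]

Regard $|c_j|$ as a measure on $\tree\cup\{\varnothing\}$, which is compact by
Lemma \ref{l8}(i). Passing to a subsequence, we may assume that these measures
converge weak* to a measure $\nu$. The space is countable and consists of finite
sets, so there is $N$ with $m\subseteq[0,N]$ and
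$\nu(\{t:t\not\subseteq[0,N]\})<\delta$. For $q>N$ the set
$D_q=\{t:t\cap(N,q]\neq\varnothing\}$ is clopen and $\nu(D_q)<\delta$. Hence
$|c_j|(D_q)<\delta$ for all large $j$.

Put $q_0=N+1$. Given $q_i$, choose $j_i$ larger than the previous indices with
$|c_{j_i}|(D_{q_i})<\delta$. Then choose $q_{i+1}>q_i$ such that every node in
the support of $c_{j_i}$ is contained in $[0,q_{i+1}]$. Let $S_i$ be this support
with $D_{q_i}$ removed, and put $a_i=c_{j_i}$ and $g_i=g'_{j_i}$. The removal
changes the sum by at most $\delta$ in the uniform norm.
\end{proof}
Write $B_i=(q_i,q_{i+1}]$, and for $M\in K$ put
\[ h_i(M)=\sum_{t\in S_i}a_i(t)\one_{V_t}(M)\,e_{\min t}+g_i. \]
The function $h_i$ is continuous on $K$ and agrees with $f_i$ on infinite sets.
Therefore,
\begin{equation} \label{e5}
\|\hat{y}_{j_i}(m')-h_i(m')\|\leq 3\delta \qquad\text{for every finite }
m'\subseteq\nn.
\end{equation}
We record two more properties.
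\begin{enumerate}
\item[(P3)] If $M$ and $M'$ both meet $(N,q_i]$ and have the same intersection
with $[0,N]\cup B_i$, then $h_i(M)=h_i(M')$.
\item[(P4)] If $M\subseteq[0,q_i]$, then $f_i(M)=f_i(\pi_N(M))$.
\end{enumerate}
Indeed, every gap of a node $t\in S_i$ is contained in $[0,N]$, or is contained
in $B_i$, or contains $(N,q_i]$. This gives (P3). For $t\in S_i$ we have
$t\cap[0,q_i]=t\cap[0,N]$, so $\zeta_t\circ\pi_{q_i}=\zeta_t\circ\pi_N$ by Lemma
\ref{l10}. Since $\pi_{q_i}(M)=M$ for $M\subseteq[0,q_i]$, this gives (P4).
\begin{claim} \label{c14}
If $M$ and $M'$ are infinite and $M\cap[0,N]=M'\cap[0,N]$, then
$\|y(M)-y(M')\|\leq 12\delta$. Moreover, $\|y-Q_Ny\|_\infty\leq 12\delta$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c14}]
Let $M''$ be the set which agrees with $M$ on $[0,N]$, contains $(N,q_0]$, and
satisfies
\[ M''\cap B_i=\begin{cases}
M\cap B_i & \text{if } i\equiv 0 \pmod 3,\\
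M'\cap B_i & \text{if } i\equiv 1 \pmod 3,\\
B_i & \text{if } i\equiv 2 \pmod 3.
\end{cases} \]
It is infinite. For large $i$ all three sets meet $(N,q_i]$. By (P3), for large
$i\equiv 0\pmod 3$ we have $f_i(M)=f_i(M'')$, and so
$\|y_{j_i}(M)-y_{j_i}(M'')\|\leq 6\delta$. Taking weak* limits gives
$\|y(M)-y(M'')\|\leq 6\delta$. The indices $i\equiv 1\pmod 3$ give
$\|y(M')-y(M'')\|\leq 6\delta$ in the same way. This proves the first assertion.

In particular $\|y(M)-y(\pi_N(M))\|\leq 12\delta$ for infinite $M$. For finite
$M$, property (P4) applies to all large $i$ and gives
$\|y(M)-y(\pi_N(M))\|\leq 6\delta$.
\end{proof}
We can now prove (i). By Lemma \ref{l11}(i), write $Q_Ny_j=v_j+\iota d_j$ with
$v_j\in F_N$ and $d_j\in\env$. Since $d_j=RQ_Ny_j$, the sequences $(d_j)$ and
$(v_j)$ are bounded. Along a subsequence, $(v_j)$ converges in norm to some
$v\in F_N$, and then $\iota d_j\to Q_Ny-v$ pointwise. Evaluating at $M=\nn$ shows
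that this subsequence of $(d_j)$ is weak* convergent. Its limit $d$ belongs to
$\env$, and $Q_Ny=v+\iota d\in Z$. By Claim \ref{c14}, the uniform distance from
$y$ to $Z$ is at most $12\delta$. As $\delta$ was arbitrary, $y\in Z$.

For (ii), take $\delta=\ee/18$ and let $p>N$. Put
\[ M=m\cup\{p\}\cup\bigcup_{i\text{ odd}}B_i. \]
If $i$ is even and $q_i\geq p$, then (P3) gives $f_i(M)=h_i(M)=h_i(m\cup\{p\})$.
By (\ref{e5}) and Claim \ref{c13}, for such $i$ we have
\[ \|\hat{y}_{j_i}(m\cup\{p\})-y_{j_i}(M)\|\leq 6\delta. \]
Now $y_{j_i}(M)\to y(M)$ weak*. Also $\|y(M)-\hat{y}(m)\|\leq 12\delta$, by Claim
\ref{c14} applied to $M$ and $m\cup(N',\infty)$ with $N'\to\infty$. So the set
$I=\{j_i:i\text{ even}\}$ has the required property.
\end{proof}
By Lemma \ref{l12}(i) and induction, all intrinsic Baire classes of $X$ are
contained in $Y\cap Z$. We draw two consequences of Lemma \ref{l12}(ii). The
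first concerns the classes below $\alpha$.
\begin{lem} \label{l15}
If $\gamma<\alpha$ and $y\in X^{**}_\gamma$, then $Ry=0$.
\end{lem}
\begin{proof}
For finite $m\subseteq\nn$ put
\[ r(m)=\min\{\rho(t):t\in\tree \text{ and } m\in V_t\}. \]
The empty set belongs to $V_t$ only when $t$ is a singleton, so
$r(\varnothing)=\alpha$. We first check that
\begin{equation} \label{e6}
\text{if } r(m)>\gamma, \text{ then } r(m\cup\{p\})\geq\gamma
\text{ for all large } p.
\end{equation}
Let $p\geq n_\gamma$ exceed all elements of $m$, and let $m\cup\{p\}\in V_t$.
If $m\in V_t$, then $\rho(t)\geq r(m)>\gamma$. Otherwise some gap of $t$ meets
$m\cup\{p\}$ only in $p$. This must be the last gap, since a later one would miss
$m\cup\{p\}$. Thus $t=s\cup\{n\}$ with $s\in\tree$, $n\geq p>\max s$ and
$m\in V_s$. Then $\rho(s)>\gamma$, and $\rho(t)=\rho(s)[n]\geq\gamma$ by (P2).
This proves (\ref{e6}).

We now show, by induction on $\gamma<\alpha$, that $\hat{y}(m)=0$ whenever
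$y\in X^{**}_\gamma$ and $r(m)>\gamma$. The lemma is the case $m=\varnothing$.

If $r(m)>0$, then $\hat{z}_t(m)=0$ for every leaf $t$ by (\ref{e2}). This settles
the case $\gamma=0$, because $X$ lies in the uniform closure of $\spn(W)$.
Let $\gamma\geq 1$, and let $y$ be the weak* limit of a sequence
$y_j\in X^{**}_{\gamma_j}$ with $\gamma_j<\gamma$. Suppose that $r(m)>\gamma$.
By (\ref{e6}) and the inductive hypothesis, for all large $p$ we have
$\hat{y}_j(m\cup\{p\})=0$ for every $j$. Lemma \ref{l12}(ii) gives
$\|\hat{y}(m)\|\leq\ee$ for every $\ee>0$.
\end{proof}
The second consequence controls the classes from $\alpha$ on.
\begin{lem} \label{l16}
Let $(y_j)$ and $y$ be as in Lemma \ref{l12}. There is $e\in E$ such that a
subsequence of $(Ry_j)$ is weak* convergent to $Ry-e$.
\end{lem}
\begin{proof}
Let $\ee>0$, and apply Lemma \ref{l12}(ii) with $m=\varnothing$ to obtain $p$ and
$I$. By (\ref{e3}), the vectors $\hat{y}_j(\{p\})-Ry_j$ form a bounded sequence
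in a finite-dimensional subspace of $E$. Shrinking $I$, we may assume that they
converge in norm along $I$ to some $v\in E$. Then
\[ \limsup_{j\in I}|\langle Ry_j+v-Ry,e^*\rangle|\leq\ee
\qquad\text{for all } e^*\in B_{E^*}. \]
The same argument applies to every subsequence of $(y_j)$. Use it successively
with $\ee=2^{-l}$ and diagonalize. We obtain one infinite set $I$ and vectors
$v_l\in E$ such that the displayed inequality holds with $v=v_l$ and
$\ee=2^{-l}$ for every $l$. It follows that
$\|v_l-v_{l'}\|\leq 2^{-l}+2^{-l'}$. So $(v_l)$ converges to some $e\in E$, and
$Ry_j\to Ry-e$ weak* along $I$.
\end{proof}
It remains to verify the assertions of Theorem \ref{t3}.
\medskip

\noindent\textbf{(i)} If $|t|\geq 2$, then $\rho(t)<\alpha$. By Lemma \ref{l9}(i),
$H$ is therefore contained in the norm closure of
$\bigcup_{\gamma<\alpha}X^{**}_\gamma$. Conversely, $X^{**}_\gamma\subseteq H$ for
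$\gamma<\alpha$ by Lemmas \ref{l15} and \ref{l11}(ii). So $H$ is equal to this
closure, and it is separable by its definition.
\medskip

\noindent\textbf{(ii)} By (i) we have $H\subseteq X^{**}_\alpha$, and Lemma
\ref{l9}(ii) gives $H\oplus\iota(E^{**}_\beta)\subseteq X^{**}_{\alpha+\beta}$.
By Lemma \ref{l11}(ii), the reverse inclusion will follow from
\[ R(X^{**}_{\alpha+\beta})\subseteq E^{**}_\beta, \]
which we prove by induction on $\beta$. Let $y\in X^{**}_{\alpha+\beta}$ be the
weak* limit of a sequence $(y_j)$ from the earlier classes. If $\beta=0$, then
$Ry_j=0$ by Lemma \ref{l15}, and $Ry\in E$ by Lemma \ref{l16}. If $\beta\geq 1$,
then $y_j\in X^{**}_{\alpha+\beta_j}$ for some $\beta_j<\beta$, so
$Ry_j\in E^{**}_{\beta_j}$. By Lemma \ref{l16}, $Ry\in E+E^{**}_\beta=E^{**}_\beta$.
\medskip

\noindent\textbf{(iii)} Each $\zeta_t$ is the indicator of a $G_\delta$ set.
Hence the functions $z_t$ and $\iota e$, for $e\in E$, are of Baire class at most
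$2$ on $L$. By (ii), every element of $X^{**}_\alpha$ is a uniform limit of their
linear combinations. So Lemma \ref{l7} applies.
\medskip

Finally, $X^{**}_\alpha/H\cong E$ by (ii). For $\gamma<\alpha$ we have
$X^{**}_\gamma\subseteq H\neq X^{**}_\alpha$, so $\ord(X)\geq\alpha$. By (ii), the
classes of $X$ with indices $\alpha+\beta$ and $\alpha+\beta+1$ agree exactly when
$E^{**}_\beta=E^{**}_{\beta+1}$. Hence $\ord(X)=\alpha+\ord(E)$. This proves
Theorem \ref{t3}, and with it Theorem \ref{t2}.


\section{Proof of Theorem \ref{t4}}

We put the spaces of \S 3, with $E=\rr$ and $e_k=1$ for all $k$, along the
branches of one countable tree. Gluing a family of spaces along a tree is an idea
used systematically in \cite{AD}.

Let $\Sigma\subseteq 2^{\nn\times\nn}$ be the compact set of all total preorders
on $\nn$. For $\sg\in\Sigma$ let $\sg|n$ be its restriction to $[0,n]$, and for a
total preorder $\tau$ on $[0,n]$ let $[\tau]=\{\sg\in\Sigma:\sg|n=\tau\}$. These
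finite preorders form a tree under restriction. The functions $\one_{[\tau]}$
follow the James tree pattern: along an infinite antichain they tend pointwise
to $0$, while $\one_{[\sg|n]}\to\one_{\{\sg\}}$ along the branch $\sg$.

For each $2\leq\alpha<\omega_1$ fix a sequence $(\xi_i)$ as in \S 3. Let
$\tree_\alpha$ be the resulting family, and let $\sg_\alpha\in\Sigma$ be the
preorder $\{(i,j):\xi_i\leq\xi_j\}$. Whether a finite set $t$ is a leaf of
$\tree_\alpha$ depends only on $\sg_\alpha|\max t$. Indeed, the ranks of the
initial segments of $t$ are computed by comparing the ordinals $\xi_i$ with
$i\leq\max t$, all of which are less than $\alpha$, and a node is a leaf exactly
when its rank is $\xi_0$. Put
\[ W_U=\aco\big\{\one_{V_t}\otimes\one_{[\sg_\alpha|\max t]}:
2\leq\alpha<\omega_1,\ t \text{ is a leaf of }\tree_\alpha\big\}
\subseteq B_{C(K\times\Sigma)}, \]
and let $U$ be the interpolation space of $W_U$.

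Fix $\alpha$, and write $\sg=\sg_\alpha$. Let $\rho$, $\zeta_t$, $z_t$, $W$, $X$
and $\iota$ be the objects of \S 3 associated with $\tree_\alpha$ and $E=\rr$.
We show that
\[ y=u\otimes\one_{\{\sg\}} \]
is the required functional. For $t\in\tree_\alpha$ put
\[ y_t=\begin{cases}
\zeta_t\otimes\one_{[\sg|\max t]} & \text{if } t \text{ is a leaf},\\
\zeta_t\otimes\one_{\{\sg\}} & \text{otherwise}.
\end{cases} \]
By Lemma \ref{l8}(ii) and (P1), $y_{t\cup\{n\}}\to y_t$ pointwise whenever
$\rho(t)\geq 1$. Induction on the rank gives
$y_t\in\overline{W_U}\cap U^{**}_{\rho(t)}$. In particular
$y=y_{\{0\}}\in U^{**}_\alpha$. As $y$ is the indicator of a $G_\delta$ set, it is
a Baire-2 functional by Lemma \ref{l7}.

To see that $y$ belongs to no earlier class, define a contraction
\[ A:C(K\times\Sigma)\to C(K\times B_\rr), \qquad
(Af)(M,\lambda)=\lambda f(M,\sg). \]
Its second adjoint acts on Borel functions by the same formula. Consider a
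generator $\one_{V_t}\otimes\one_{[\tau]}$ of $W_U$. If $\tau\neq\sg|\max t$, then
$A$ maps it to $0$. If $\tau=\sg|\max t$, then $t$ is a leaf of $\tree_\alpha$ by
the observation above, and $A$ maps it to $z_t$. Thus $A(W_U)\subseteq W$.

By Fact \ref{f6}, $A$ restricts to an operator from $U$ to $X$. Under the
identifications of Lemma \ref{l5}, the second adjoint of this operator is the
restriction of $A^{**}$. Hence $A^{**}(U^{**}_\gamma)\subseteq X^{**}_\gamma$ for
every $\gamma$. But $A^{**}y=\iota(1)$ and $R\iota(1)=1$, so Lemma \ref{l15} shows
that $A^{**}y\notin X^{**}_\gamma$ for $\gamma<\alpha$. Therefore
$y\notin U^{**}_\gamma$ for $\gamma<\alpha$, which proves Theorem \ref{t4}.


\section{Comments}

\subsection{ }

The following observation explains the choice of the sets $V_t$. Let $E=\rr$ and
$e_k=1$, and let $(t_i)$ be a sequence of distinct nodes with $|t_i|\geq 2$ such
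that $(z_{t_i})$ is weak* convergent. Then infinitely many $t_i$ are immediate
successors of one node. Indeed, by Lemma \ref{l8}(i) we may pass to a subsequence
and write $t_i=s\cup s_i$, where the $s_i$ are non-empty and $s,s_0,s_1,\dots$ are
successive. If all $s_i$ had at least two elements, then
$M=s\cup\bigcup_{i\text{ even}}s_i$ would belong to $V_{t_i}$ exactly for even
$i$, contradicting convergence. So diagonal selection fails at every node of rank
at least $2$. By \cite{OR}, a separable space of order at least $2$ has to
contain $\ell_1$, which places these examples outside the setting where the
selection principle used in \cite{Do} is available.

\subsection{ }

One may change Definition \ref{d1} by taking the union of the earlier classes at
limit ordinals. Then the class with infinite index $\gamma+1$ is our
$X^{**}_\gamma$, and Theorem \ref{t2} realizes every countable ordinal that is
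not a limit. No countable limit ordinal $\lambda$ can occur under this
convention. For if $\bigcup_{\gamma<\lambda}X^{**}_\gamma$ is weak* sequentially
closed, then it is a Banach space, and it is the union of the norm closures of
countably many classes. By the Baire Category Theorem it equals one of these
closures, and hence equals $X^{**}_{\gamma+1}$ for some $\gamma<\lambda$. The same
phenomenon is known for weak* derived sets of subspaces of dual spaces; see
\cite{Os}.

\subsection{ }

The space $U$ of Theorem \ref{t4} has order $\omega_1$, but we have not determined
its intrinsic classes completely. We do not know whether there is a separable
space $X$ of order $\omega_1$ such that $X^{**}_{\omega_1}$ consists only of
Baire-2 functionals.


\end{document}
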